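\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\jj}{\mathbf j}
\newcommand{\wh}{\widehat}
\newcommand{\ptl}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}
\title[Supersonic waves for a nonlocal GP equation]{Nonexistence and existence of supersonic traveling waves for a nonlocal Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge the class of interaction potentials for which the nonlocal Gross--Pitaevskii equation is known to have no supersonic traveling waves of finite energy. The new class contains the three-dimensional Yukawa potential and repulsive potentials with small second moments, including soft cores. We then prove that nonexistence is false in general: in every dimension, supersonic waves exist for some Schwartz potentials with positive Fourier transform.
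\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Let $W$ be a real even distribution on $\R^N$. The function $u(x,t)=v(x_1-ct,x_\perp)$, where $x_\perp=(x_2,\dots,x_N)$ and $c>0$, solves the nonlocal Gross--Pitaevskii equation
\[
i\ptl_tu-\Delta u-u\,(W*(1-|u|^2))=0
\]
exactly when
\begin{equation}\label{TW}\tag{TW$c$}
ic\ptl_1v+\Delta v+v\,(W*(1-|v|^2))=0\quad\text{in }\R^N.
\end{equation}
We look for nontrivial, that is nonconstant, solutions in the energy space
\[
\E(\R^N)=\{v\in H^1_{\rm loc}(\R^N):\ \nabla v\in L^2,\ 1-|v|^2\in L^2\}.
\]
Unless otherwise stated, $N\ge2$.

When $W$ is the Dirac mass, such solutions exist for all $0<c<\sqrt2$, by Mari\c s \cite{M13} for $N\geq3$ and by Gui, Lai, Qin and Wei \cite{GLQW} for $N=2$. Gravejat \cite{Gr} showed that there are none for $c>\sqrt2$, and Mari\c s \cite{M08} extended this to other local nonlinearities. For nonlocal $W$, de Laire \cite{dL} excluded supersonic waves under a differential inequality on $\wh W$, and left open the case where $\wh W$ changes sign. We know of no later improvement for $N\ge2$. For $N=1$, de Laire and L\'opez-Mart\'inez \cite{dLLM} state the conjecture that no nontrivial wave travels at or above the speed of sound, and they prove the sonic case for a large class of potentials.

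Our aim is to improve the theorem of \cite{dL}, and to decide whether a condition on the shape of $W$ is needed at all.

\subsection{Physical motivation}
Small perturbations of the state $u=1$ obey Bogoliubov's dispersion relation $\omega^2=|\xi|^4+2\wh W(\xi)|\xi|^2$. The speed of sound is therefore
\[
c_s=c_s(W)=(2\wh W(0))^{1/2}.
\]
If the Mach number $c/c_s$ exceeds one, a moving disturbance resonates with sound waves and is expected to radiate. A supersonic wave of finite energy must cancel all this radiation, like the embedded solitons of \cite{YMK}. Supersonic localized waves are known for the one-dimensional quasilinear model $\wh W=1-\lambda\xi^2$ \cite{dLLQ}, but that symbol is unbounded.

\subsection{Hypotheses on $W$}
The nonexistence results use the following assumptions.
\begin{itemize}
\item[(H1)] $W$ is real and even, and $\wh W\in L^\infty$. If $N\ge4$, convolution with $W$ is also bounded from $L^{N/(N-1)}$ to $L^\infty$ and from $L^{2N/(N-2)}$ to $L^\infty\cap L^{2N/(N-2)}$.
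\item[(H2)] $\wh W$ is locally Lipschitz on $\R^N\setminus\{0\}$, and the functions $\xi_j\ptl_k\wh W$ are bounded and a.e.\ continuous.
\item[(H3)] $\wh W$ is continuous at $0$ and $\wh W(0)>0$.
\end{itemize}
The first two come from \cite{dL}, where the Lipschitz property is implicit. Condition (H1) holds for real even $W\in L^1\cap L^N$. For $c>c_s$ we set
\[
\ell=c^2/c_s^2-1>0 .
\]

\subsection{Statement of the results}
Given real numbers $\sigma_1,\dots,\sigma_N$, let $\Sigma=\sigma_2+\dots+\sigma_N$ and
\begin{gather*}
\kappa_0=\sigma_1+(\ell+2)\Sigma,\qquad \kappa_1=\Sigma-\sigma_1,\qquad \kappa_j=\Sigma+\sigma_1+2\ell\sigma_j\quad(2\le j\le N),\\
\mathcal D\wh W=\ell\sum_{k=2}^N\sigma_k\xi_k\ptl_k\wh W-\sigma_1\xi_1\ptl_1\wh W .
\end{gather*}
In this notation, \cite[Theorem 1.3]{dL} excludes nontrivial waves when $\wh W$ is nonnegative and $C^2$ near $0$, all of $\kappa_0,\dots,\kappa_N$ are at least $1$, and $\wh W+\mathcal D\wh W\ge0$. Our first result contains it.

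\begin{teo}\label{T1}
Assume {\rm(H1)--(H3)} and $c>c_s$. Suppose that $\sigma_1,\dots,\sigma_N$ can be chosen so that $\kappa_1,\dots,\kappa_N$ are nonnegative and not all zero, and
\[
\kappa_0\wh W+\mathcal D\wh W\ge0\quad\text{a.e.}
\]
Then \eqref{TW} has no nontrivial solution in $\E(\R^N)$.
\end{teo}

\begin{cor}\label{C1}
Assume {\rm(H1)--(H3)}, $\wh W\ge0$ and $c>c_s$. There is no nontrivial solution in $\E(\R^N)$ if, almost everywhere, one of the following holds:
\begin{itemize}
\item[(i)] $(N-1)\wh W+\xi_\perp\cdot\nabla_\perp\wh W\ge0$;
\item[(ii)] $\xi_1\ptl_1\wh W\le0$ and $(N-1)(1+3/\ell)\wh W+\xi_\perp\cdot\nabla_\perp\wh W\ge0$.
\end{itemize}
\end{cor}

The next theorem covers every supersonic speed and imposes no sign on $\wh W$. It answers the question of \cite{dL} for repulsive potentials of short range.

\begin{teo}\label{T2}
Assume {\rm(H1)--(H3)}. Suppose that $W$ is a finite nonnegative measure, even in each variable, and that for $j=1,\dots,N$,
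\[
x_j\ptl_jW\le0\ \text{ as a distribution},\qquad \int_{\R^N}x_j^2\,dW\le\frac1{N+1}.
\]
Then for every $c>c_s$, \eqref{TW} has no nontrivial solution in $\E(\R^N)$.
\end{teo}

For waves without vortices, a range of speeds is excluded whatever the shape of $\wh W\geq 0$.

\begin{teo}\label{T3}
Assume {\rm(H1)--(H3)}, $\wh W\ge0$ and $c_s<c\le\sqrt2\,c_s$. Then every nontrivial solution of \eqref{TW} in $\E(\R^N)$ vanishes somewhere.
\end{teo}

One would like to exclude all supersonic waves for all smooth potentials with $\wh W>0$. Our main result shows that this is impossible.

\begin{teo}\label{T4}
For each $N\ge1$ there is $\mathsf M_N\geq1$, with $\mathsf M_1=1$, having the following property. For all $c>0$ and $\mathsf M>\mathsf M_N$, there is a real even $W$ in the Schwartz class such that
\[
\wh W>0\ \text{ on }\R^N,\qquad c=\mathsf M\,c_s(W),
\]
and \eqref{TW} has a nontrivial, nowhere vanishing solution in $\E(\R^N)$.
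\end{teo}

These potentials satisfy all the standing hypotheses of \cite{dL}, so the differential inequality there cannot simply be dropped. For $N=1$, the conjecture in \cite{dLLM} fails at every Mach number above one. For $N\ge2$, Theorem~\ref{T3} shows that $\mathsf M_N\ge\sqrt2$. We do not know whether waves with vortices exist at Mach numbers close to one. Nor do we know whether $W$ can be taken radial when $N\ge2$.

\subsection{Examples}
(I) Let $N=2,3$ and $\wh W=(1+a|\xi|^2)^{-b/2}$ with $a,b>0$. Then $\xi_\perp\cdot\nabla_\perp\wh W\ge-b\wh W$. Corollary~\ref{C1} excludes all supersonic speeds if $b\le N-1$, and otherwise the range
\[
1<\frac{c^2}{c_s^2}\le\frac{b+2N-2}{b-N+1}.
\]
In \cite{dL}, all supersonic speeds are excluded for $b\le(N-1)/2$, and $1<c^2/c_s^2<1+1/b$ otherwise. In particular, the Yukawa potential ($N=3$, $b=2$) is now settled for all $a$ and all $c>c_s$.

(II) Theorem~\ref{T2} applies to every nonzero, nonnegative, radial, nonincreasing $W\in L^1\cap L^N$ with $\int|x|^2W\le N/(N+1)$. Here (H2) holds because the distributions $x_j\ptl_kW$ are finite measures. This includes the Gaussian $\wh W=e^{-a^2|\xi|^2}$ for $2a^2\le1/(N+1)$. It also includes the soft core $W=\gamma\mathbf 1_{\{|x|<a\}}$, whose Fourier transform changes sign, for $0<\gamma|B(0,1)|a^{N+2}\le(N+2)/(N+1)$.

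\subsection{Outline of the proofs and organization of the paper}
As in \cite{Gr,M08,dL}, the nonexistence results combine Pohozaev identities with an identity obtained in Fourier space. These are given in Section~\ref{S2}. The new ingredient for Theorem~\ref{T2} is an estimate on translations of $|v|$, which we derive from the continuity equation in Section~\ref{S3}.

For Theorem~\ref{T4} we choose the wave first. The density $1+m=|v|^2$ determines a real potential $q$ such that $\Delta v+ic\ptl_1v=qv$, and we wish to define $\wh W=\wh q/\wh m$. Section~\ref{S4} reduces the problem to a sign condition on a compact set of frequencies. In Section~\ref{S5} we take $m$ close to a sum of wave packets and compute $q$ by a standard multiple scale expansion. In Section~\ref{S6} we choose envelopes that give the right signs. The theorems are proved in Section~\ref{S7}.

\medskip\noindent{\bf Notations.} We write $\wh f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The norm of $L^2(\R^N)$ is $\|\cdot\|$. Results of \cite{dL} are numbered as in the arXiv version.

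\section{Regularity and integral identities}\label{S2}
In this section and the next, $N\geq2$, (H1)--(H3) hold, $c>c_s$, and $v\in\E(\R^N)$ solves \eqref{TW}. Set $\rho=|v|$, $\eta=1-\rho^2$, $\jj=\operatorname{Im}(\bar v\nabla v)$, and
\[
I=\frac12\int\big(|\nabla v|^2+\eta\,(W*\eta)\big),\qquad
S_j=\|\ptl_jv\|^2+\frac1{4(2\pi)^N}\int(\wh W+\xi_j\ptl_j\wh W)|\wh\eta|^2 .
\]

\begin{prop}[{\cite[Corollary 2.4, Lemma 2.5, Proposition 5.1]{dL}}]\label{known}
The function $v$ is smooth and bounded, $\eta$ and $\nabla v$ belong to $H^k$ for all $k$, and $\rho\to1$ at infinity. There is a smooth real function $\theta_0$ on $\R^N$ such that $v=\rho e^{i\theta_0}$ outside a ball, and $G:=\jj-\nabla\theta_0\in L^1\cap L^2$. With $P=\int G_1$,
\[
S_1=I,\qquad S_j=I+\tfrac c2P\quad(2\le j\le N).
\]
\end{prop}

The next identity is \cite[Proposition 3.1]{dL} when $\wh W$ is $C^2$ near $0$. The proof below needs only (H3) at the origin.

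\begin{lema}\label{ident}
We have $I=-\dfrac{c\,\ell}{2(1+\ell)}P$. Consequently
\begin{equation}\label{id}
S_1=I,\qquad \ell S_j=-I\quad(2\le j\le N).
\end{equation}
\end{lema}

\begin{proof}
Multiply \eqref{TW} by $\bar v$ and take imaginary and real parts. This gives
\begin{equation}\label{cont}
\dv\jj=\tfrac c2\ptl_1\eta
\end{equation}
and $\Delta\eta=2W*\eta-2c\ptl_1\theta_0-F$, where $F=2|\nabla v|^2+2\eta(W*\eta)+2cG_1\in L^1$. Eliminating $\theta_0$ and writing $\omega=\xi/|\xi|$, we find
\[
R\,\wh\eta=H,\qquad R=|\xi|^2+2\wh W-c^2\omega_1^2,\qquad H=\wh F-2c\,\omega_1\,\omega\cdot\wh G .
\]
Let $\omega^*$ be a unit vector with $\omega_1^*=c_s/c$. We claim that
\[
\wh F(0)=2c\,\omega_1^*\,\omega^*\cdot\wh G(0).
\]
Otherwise $|H|$ is bounded below for $\xi$ small and $\omega$ close to $\omega^*$. Write $\omega=(\cos\vartheta,\omega'\sin\vartheta)$ with $|\omega'|=1$, and let $\vartheta^*$ correspond to $\omega^*$. Fix a small $\ve>0$. By (H3), $R$ has opposite signs at $\vartheta^*\pm\ve$ for all small $|\xi|$ and all $\omega'$. Since $R$ is Lipschitz in $\vartheta$, the integral of $R^{-2}$ between these two angles is infinite. By Fubini's theorem this contradicts $\wh\eta\in L^2$.

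Averaging the claim over $(\omega_1^*,\pm\omega_\perp^*)$ gives $4I+2cP=2cP/(1+\ell)$. This is the first assertion, and \eqref{id} then follows from Proposition~\ref{known}.
\end{proof}

\section{An estimate for translations of the modulus}\label{S3}
For large $c$, the following bound gains a factor $c^{-2}$ in front of $\ptl_1v$. Its leading constant is the one needed for an exact cancellation in the proof of Theorem~\ref{T2}.

\begin{prop}\label{transl}
For every $h\in\R$,
\[
\|\rho(\cdot+he_1)-\rho\|^2\le\frac8{c^2}\|\ptl_1v\|^2+3h^2\|\nabla_\perp v\|^2 .
\]
\end{prop}

\begin{proof}
We may assume $h>0$. Let $k=c/2$ and $L=hk/\sqrt2$. If $L\le1$, the left side is at most $h^2\|\ptl_1\rho\|^2\le8c^{-2}\|\ptl_1v\|^2$. So let $L>1$.

A prime will denote translation by $he_1$. Put $T_i=(|\ptl_iv|^2-|\ptl_i\rho|^2)^{1/2}$, so that $|\jj_i|\le\rho T_i$ a.e., and put $J=\rho^2+\jj_1/k$. By \eqref{cont}, $\ptl_1J=-k^{-1}\dv_\perp\jj_\perp$. For $\ve>0$ define
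\[
\rho_*^2=\ve^2+\frac1h\int_0^h\rho^2(x+se_1)\,ds,\qquad \tau=\frac{\rho_*}L,\qquad g=\frac{\rho'-\rho}{\rho+\rho'+\tau}.
\]
Then $g\in H^1$ and $|g|\le1$. Since $|g|\le|\rho'-\rho|$ outside a ball, $\|g\|$ is bounded independently of $\ve$.

For real $\gamma$ we have $T_1^2/k^2\ge2\gamma\jj_1/k-\gamma^2\rho^2$. Use this at $x$ with $\gamma=g(x)$, and at $x+he_1$ with $\gamma=-g(x)$:
\begin{align*}
k^{-2}(T_1^2+T_1'^2)&\ge2g(J-J')+2g(\rho'^2-\rho^2)-g^2(\rho+\rho')^2\\
&=2g(J-J')+(\rho'-\rho)^2-g^2\tau^2 .
\end{align*}
Integrating,
\begin{equation}\label{t1}
\|\rho'-\rho\|^2\le\frac2{k^2}\|T_1\|^2+\|g\tau\|^2+2\int g(J'-J).
\end{equation}

Let $D(x)=\int_0^h|\ptl_1\rho|(x+se_1)\,ds$. Then $|\rho'-\rho|\le D$ and $\rho_*\le\ve+\frac12(\rho+\rho'+D)$. Hence $|g|\rho_*\le\ve|g|+D$, and
\begin{equation}\label{t2}
\|g\tau\|\le\frac hL\|\ptl_1\rho\|+O(\ve)=\frac{\sqrt2}k\|\ptl_1\rho\|+O(\ve).
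\end{equation}
Next,
\[
\nabla_\perp g=\frac{(1-g)\nabla_\perp\rho'-(1+g)\nabla_\perp\rho-g\nabla_\perp\tau}{\rho+\rho'+\tau}.
\]
We have $\rho_*\le L(\rho+\rho'+\tau)$, $(1-g)^2+(1+g)^2\le4$ and $\|\nabla_\perp\rho_*\|\le\|\nabla_\perp\rho\|$. Therefore $\|\rho_*\nabla_\perp g\|\le(2\sqrt2L+1)\|\nabla_\perp\rho\|$. An integration by parts and the Cauchy--Schwarz inequality now give
\begin{align*}
2\int g(J'-J)&=\frac2k\int\nabla_\perp g(x)\cdot\int_0^h\jj_\perp(x+se_1)\,ds\,dx
\le\frac{2h}k\|\rho_*\nabla_\perp g\|\,\|T_\perp\|\\
&\le\frac hk(2\sqrt2+1)L\,\|\nabla_\perp v\|^2\le3h^2\|\nabla_\perp v\|^2 .
\end{align*}
Insert this and \eqref{t2} in \eqref{t1}, and let $\ve\to0$.
\end{proof}

\section{Solutions with a prescribed spectrum}\label{S4}
In Sections~\ref{S4}--\ref{S6} we take $c=2$. A function $v=\sqrt{1+m}\,e^{i\theta}$, with $m>-1$ and $\Phi=\nabla\theta$, solves $\Delta v+2i\ptl_1v=qv$ with $q$ real if and only if
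\begin{gather}
\dv\Phi+\ptl_1m+\dv G=0,\qquad G:=m\Phi,\label{mad1}\\
q=b-2\Phi_1,\qquad b:=\tfrac12\Delta\log(1+m)+\tfrac14|\nabla\log(1+m)|^2-|\Phi|^2.\label{mad2}
\end{gather}
It solves \eqref{TW} if moreover $q=W*m$. From now on $G$, $b$ and $q$ are defined from $(m,\Phi)$ by these formulas.

We call a real pair $(m,\Phi)$ \emph{symmetric} if $m$ is even in each variable and $\Phi$ has the parities of the gradient of a function that is odd in $x_1$ and even in the other variables. Then $\wh m$, $\wh q$ and $\wh G$ are real, and $\wh G_j$ is odd in $\xi_1$ for $j\ge2$. We can therefore define
\begin{equation}\label{defa}
\wh a=-\frac{\xi\cdot\wh G}{\xi_1}=-\wh G_1-\sum_{j=2}^N\xi_j\int_0^1\ptl_1\wh G_j(s\xi_1,\xi_\perp)\,ds .
\end{equation}

Let $A>0$ be a small amplitude, and set
\[
\delta=A^5,\qquad\Lambda(\xi)=A^{-5}e^{-\langle\xi\rangle},\qquad\chi(\xi)=\chi_*(\xi/\delta).
\]
If $N\ge2$, $\chi_*\in C_c^\infty(\R^N;[0,1])$ is a fixed function, even in each variable and equal to $1$ near $0$. If $N=1$, we take $\chi_*=0$. All constants below are independent of $A$.

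Let $\X_{s,k}$ be the Banach space with norm
\[
\|g\|_{s,k}=\sum_{|\gamma|\le k}\delta^{|\gamma|}\Big(\|\langle\xi\rangle^s\ptl^\gamma\wh g\|_{L^1}+\delta^N\|\langle\xi\rangle^s\ptl^\gamma\wh g\|_{L^\infty}\Big).
\]
A \emph{packet} $F(\delta x)e^{i\zeta\cdot x}$, with a fixed $\wh F\in C_c^\infty$ and bounded $\zeta$, has norm $O(1)$. The derivatives of a convolution may be placed on either factor, so for $s\geq0$,
\begin{equation}\label{prod}
\|gh\|_{s,k}\le C_s\|g\|_{s,k}\|h\|_{s,0},\qquad\|gh\|_{s,2k}\le C_{s,k}\|g\|_{s,k}\|h\|_{s,k}.
\end{equation}
By \eqref{defa}, for each fixed $r$,
\begin{equation}\label{esta}
\delta^{N+|\gamma|}|\ptl^\gamma\wh a(\xi)|\le C\|G\|_{0,|\gamma|+1}\quad\text{for }|\xi|\le r\delta .
\end{equation}

Let $f=f_A$ be real and even in each variable, with $\|f\|_{2,2}=O(A)$ and $\wh f$ smooth and supported in a fixed ball. We consider the system
\begin{equation}\label{sys}
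\wh m=\chi\wh a+(1-\chi)\wh z,\qquad
\wh\Phi=-(1-\chi)\frac{\xi}{|\xi|^2}\big(\xi_1\wh z+\xi\cdot\wh G\big),\qquad
\wh z=\wh f+\frac{\wh q}\Lambda .
\end{equation}

\begin{prop}\label{fixed}
For small $A$, \eqref{sys} has a symmetric solution $(m,\Phi)$ of size $O(A)$ in $\X_{2,2}$, which depends continuously on $A$ and $f$. Suppose that
\begin{equation}\label{sign}
\wh q\,\wh m>0\quad\text{on }\supp\wh f\cup\supp\chi .
\end{equation}
Then $\Phi=\nabla\theta$, and $v=\sqrt{1+m}\,e^{i\theta}\in\E(\R^N)$ solves \eqref{TW} with $c=2$ for a real even Schwartz function $W$ such that $\wh W>0$ and $\wh W\wh m=\wh q$.
\end{prop}

\begin{proof}
Let $w(\xi)=2\xi_1^2/|\xi|^2-|\xi|^2/2$. The first two equations give $\wh q=(1-\chi)w\wh z+\wh{\mathcal N}$, where
\[
\wh{\mathcal N}=-\tfrac12|\xi|^2\chi\wh a+2(1-\chi)\frac{\xi_1\,\xi\cdot\wh G}{|\xi|^2}+\big(b-\tfrac12\Delta m\big)^{\wedge}
\]
is at least quadratic in $(m,\Phi)$. The third equation can thus be replaced by
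\begin{equation}\label{zeq}
\wh z=\wh f+\frac{(1-\chi)w\wh f+\wh{\mathcal N}}{d},\qquad d=\Lambda-(1-\chi)w .
\end{equation}
Considering $|\xi|\le3$ and $|\xi|\ge3$ separately, we see that for small $A$,
\[
d\ge C^{-1}(\Lambda+\langle\xi\rangle^2),\qquad\delta^{|\gamma|}|\ptl^\gamma d|\le C_\gamma(\Lambda+\langle\xi\rangle^2).
\]
So the multiplier $1/d$ is uniformly bounded from $\X_{0,k}$ to $\X_{2,k}$. Its norm is $O(A^5)$ on functions with spectrum in a fixed ball. The multipliers $(1-\chi)\xi_i\xi_j/|\xi|^2$ are uniformly bounded on $\X_{s,k}$.

Substitute \eqref{zeq} into the first two equations of \eqref{sys}. We obtain a fixed point problem for symmetric $(m,\Phi)\in\X_{2,2}$. Its right side is a term of size $O(A)$ plus a convergent power series that starts at order two. The derivative lost in \eqref{esta} is recovered by the second inequality of \eqref{prod}, since $G$ is a product. The map is therefore a contraction with constant $O(A)$ on a ball of radius $O(A)$. The norms are uniformly equivalent when $A$ varies in a compact interval, so the fixed point depends continuously on the data.

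If $(m,\Phi)\in\X_{2,k}$ with $k\ge2$, then \eqref{prod} gives $G\in\X_{2,2k}$ and $b-\frac12\Delta m\in\X_{0,2k}$. Hence $(m,\Phi)\in\X_{2,2k-1}$. By induction, $\wh m$ and $\wh q$ are smooth.

By \eqref{sys}, $\Phi$ is a gradient and $\xi\cdot\wh\Phi=-\xi_1(\wh m-\wh a)$, which is \eqref{mad1}. Also $v\in C^2\cap\E(\R^N)$. Outside the compact set in \eqref{sign} we have $\wh q=\Lambda\wh m$. Define $\wh W=\Lambda$ there, and $\wh W=\wh q/\wh m$ wherever $\wh m\ne0$. These two open sets cover $\R^N$, and the definitions agree on their intersection. Thus $\wh W$ is smooth, even, positive, and equal to $\Lambda$ outside a compact set. Finally $q=W*m$.
\end{proof}

\section{A wave packet expansion}\label{S5}
Let $N\ge2$, and fix $\alpha\in(0,1/4)$ and $t>0$. The symbol of $\Delta+2i\ptl_1$ is $-p$, where $p(\xi)=|\xi|^2+2\xi_1$. We use the three carrier frequencies
\[
\zeta^\pm=-\alpha e_1\pm\tfrac12\beta e_2,\qquad\zeta^0=-2e_1,\qquad\text{where }\beta^2=4\alpha(2-\alpha)-4tA^2 .
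\]
Thus $p(\zeta^\pm)=-tA^2$ and $p(\zeta^0)=0$. At $A=0$ we also have $p(\zeta^0-\zeta^\pm)=0$.

Let $U,V,Z,\mu$ be fixed real functions, even in each variable, with Fourier transforms in $C_c^\infty$. We apply Proposition~\ref{fixed} to
\begin{equation}\label{deff}
\begin{split}
f={}&2AU(\delta x)\big(\cos(\zeta^+\!\cdot x)+\cos(\zeta^-\!\cdot x)\big)+2AV(\delta x)\cos(\zeta^0\!\cdot x)\\
&+2A^2Z(\delta x)\cos(\beta x_2)+A^2\mu(\delta x).
\end{split}
\end{equation}
The outcome is expressed by the following functions of the slow variable $X=\delta x$, with dual variable $\Xi$. In these formulas $\beta$ and $\zeta^\pm$ are taken at $A=0$.
\begin{equation}\label{env}
\begin{gathered}
Y=\tfrac12(U^2-Z),\qquad M=2\alpha U^2+2V^2,\\
\wh g=(1-\chi_*)(\wh M-\wh\mu),\qquad\wh\Psi=\frac{\Xi_1\Xi}{|\Xi|^2}\,\wh g,\\
Q_\pm=(t-2\zeta^\pm\!\cdot\Psi-\beta^2Y)U,\qquad Q_0=4\Psi_1V,\\
B=2\beta^2Y^2-(Q_++Q_-)U-Q_0V-|\Psi|^2 .
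\end{gathered}
\end{equation}

\begin{prop}\label{expan}
Uniformly for bounded $\Xi$, as $A\to0$,
\begin{align*}
\delta^N\wh q(\zeta^\iota+\delta\Xi)&=A^3\wh Q_\iota(\Xi)+O(A^5)\qquad(\iota=+,-,0),\\
\delta^N\wh q(\beta e_2+\delta\Xi)&=A^2\beta^2\wh Y(\Xi)+O(A^4),\\
\delta^N\wh a(\delta\Xi)&=A^2\wh M(\Xi)+O(A^4),\\
\delta^N\wh b(\delta\Xi)&=A^4\wh B(\Xi)+O(A^5).
\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: existence of an expansion.} For $\nu\in\mathbb Z^3$ let $\zeta_\nu=\nu_1\zeta^++\nu_2\zeta^-+\nu_3\zeta^0$ and $|\nu|=\sum|\nu_i|$. Since $\alpha<1/4$, the frequencies with $|\nu|\le4$ stay a fixed distance apart. We say that a family $h$ has an expansion in $\X_{s,k}$ if
\[
h=\sum_{n=1}^4A^nh^{(n)}+O(A^5),\qquad h^{(n)}=\sum_{\substack{|\nu|\le n\\ n-|\nu|\text{ even}}}h^{(n)}[\zeta_\nu](\delta x)\,e^{i\zeta_\nu\cdot x},
\]
where the envelopes $h^{(n)}[\zeta_\nu]$ are independent of $A$ and have Fourier transforms in $C_c^\infty$. The envelopes are unique, so the terms and the remainder inherit the symmetries of $h$.

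By \eqref{prod}, expansions are preserved by products and by power series without constant term. Consider next the multipliers in the fixed point map. The multiplier $1/d$ sends packets to $O(A^5)$. The others act on a packet with $\nu\ne0$ as multiplication by their value at $\zeta_\nu$, up to $O(\delta)=O(A^5)$, and this value is smooth in $A^2$. On a packet with $\nu=0$, derivatives give $O(\delta)$, while $(1-\chi)\xi_i\xi_j/|\xi|^2$ and the map $\wh G\mapsto\chi\wh a$ act directly on the envelope. Remainders are controlled as in Proposition~\ref{fixed}.

Hence all Picard iterates have expansions. The fourth iterate, starting from $0$, is within $O(A^5)$ of the solution. So $m$ and $\Phi$ have expansions in $\X_{2,2}$, $G$ has one in $\X_{2,4}$, and $q$ and $b$ have expansions in $\X_{0,2}$. Moreover $z=f+O(A^5)$, so $m$ and $f$ have the same envelopes for $\nu\ne0$.

\emph{Step 2: removing the slow phase.} Let $\chi_0$ be a fixed radial cutoff, equal to $1$ near $0$, whose support stays away from the other $\zeta_\nu$ with $|\nu|\le4$. Define $\Theta$ by $\wh\Theta=\chi_0\wh\theta$, and write $v=e^{i\Theta}(1+u)$. Both $\theta-\Theta$ and $u$ have expansions in $\X_{2,2}$. The expansion of $\nabla\Theta$ consists of the terms of $\Phi$ with $\nu=0$. Thus $\nabla\Theta=A^2\Phi^{(2)}[0](\delta x)+O(A^4)$ and $\Delta\Theta=O(A^5)$. With the real function $\tilde q=q+2\ptl_1\Theta+|\nabla\Theta|^2$, we have
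\begin{equation}\label{ueq}
\Delta u+2i\ptl_1u+2i\nabla\Theta\cdot\nabla u=\tilde q\,(1+u)+O(A^5),\qquad m=2\operatorname{Re}u+|u|^2 .
\end{equation}
The functions $q$ and $\tilde q$ have the same envelopes for $\nu\ne0$. We now read \eqref{ueq} order by order.

\emph{Step 3: orders one and two.} Suppose that $-p(\zeta)u^{(n)}[\zeta]=\tilde q^{(n)}[\zeta]$ holds at two opposite frequencies $\pm\zeta\ne0$. Since $\tilde q$ is real and $w(\zeta)=-p(\zeta)p(-\zeta)/(2|\zeta|^2)$, it follows that
\begin{equation}\label{lin}
\tilde q^{(n)}[\zeta]=w(\zeta)\,(2\operatorname{Re}u^{(n)})[\zeta].
\end{equation}
This applies for $n=1$. At $A=0$, $w$ vanishes at the carriers, so $\tilde q^{(1)}=0$. Since $p(-\zeta^\iota)\ne0$, we get
\[
u^{(1)}=U\big(e^{i\zeta^+\cdot x}+e^{i\zeta^-\cdot x}\big)+Ve^{i\zeta^0\cdot x}.
\]
The first order phase is $\operatorname{Im}u^{(1)}$. Hence
\[
G^{(2)}[0]=(\zeta^++\zeta^-)U^2+\zeta^0V^2=-Me_1 .
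\]
With \eqref{defa} and \eqref{esta} this gives the formula for $\wh a$, and \eqref{sys} gives $\Phi^{(2)}[0]=\Psi$.

As $\tilde q^{(1)}=0$, we have $\tilde q^{(2)}[0]=0$, and \eqref{lin} applies for $n=2$. The nonzero frequencies of $2\operatorname{Re}u^{(2)}=m^{(2)}-|u^{(1)}|^2$ are $\pm\beta e_2$, with envelope $Z-U^2=-2Y$, and the differences $\pm(\zeta^0-\zeta^+)$ and $\pm(\zeta^0-\zeta^-)$. At these differences $w$ vanishes when $A=0$. Since $w(\beta e_2)=-\beta^2/2$, we obtain
\[
\tilde q^{(2)}=2\beta^2Y\cos(\beta x_2),\qquad u^{(2)}[\pm\beta e_2]=-Y .
\]

\emph{Step 4: orders three and four.} At order three and at the carriers, \eqref{ueq} reads
\[
(t-2\zeta^\pm\!\cdot\Psi)U=\tilde q^{(3)}[\zeta^\pm]+\beta^2YU,\qquad 4\Psi_1V=\tilde q^{(3)}[\zeta^0].
\]
Thus $q^{(3)}[\zeta^\iota]=Q_\iota$. At order four and frequency $0$, the left side of \eqref{ueq} vanishes. Hence
\[
\tilde q^{(4)}[0]=-(\tilde q^{(2)}u^{(2)})[0]-(\tilde q^{(3)}u^{(1)})[0]=2\beta^2Y^2-(Q_++Q_-)U-Q_0V .
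\]
At frequency $0$, the function $b=q+2\Phi_1$ has the same envelopes as $\tilde q-|\nabla\Theta|^2$. So $b^{(2)}[0]=0$ and $b^{(4)}[0]=B$. The stated bounds follow from the $L^\infty$ part of the norms and the parity of $n-|\nu|$.
\end{proof}

\section{Choice of the envelopes}\label{S6}
The condition at frequency $0$ is the delicate one. The only positive term in $B$ is $2\beta^2Y^2$, which comes from the beat between $\zeta^+$ and $\zeta^-$. We make it dominate by taking $Y$ much wider than $U$. The packet $V$ serves to make $\wh M$ negative on a closed surface around the origin, so that $\wh\mu$ can have compact support.

\begin{prop}\label{design}
Let $N\ge2$. One can choose $\alpha,t,\chi_*,U,V,Z,\mu$ so that:
\begin{itemize}
\item[(a)] $\wh U\ge0$, and $\wh Q_\pm>0$ on $\supp\wh U$;
\item[(b)] $\supp\wh V$ is the disjoint union of compact sets $K_\pm$, with $\pm\wh V\ge0$ and $\pm\wh Q_0>0$ on $K_\pm$;
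\item[(c)] $\wh Z\ge0$, and $\wh Y>0$ on $\supp\wh Z$;
\item[(d)] $\wh\mu\ge0$, and $\wh\mu>\wh M$ and $\wh B>0$ on $\supp\wh\mu$;
\item[(e)] $\supp\chi_*\subset\supp\wh\mu\cap\{\wh M>0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Until the last step all functions are radial, and we replace $\Psi$ by $ge_1$ in \eqref{env}. We use repeatedly that if $\wh F_1,\wh F_2\ge0$ are positive exactly on open sets $O_1,O_2$, then $\wh{F_1F_2}$ is positive exactly on $O_1+O_2$.

\emph{Step 1: the model for $V$.} Let $r=1/10$. Take nonnegative $\wh V_+,\wh V_-\in C_c^\infty$, positive exactly on $B(0,r)$ and on $\{1-r<|\Xi|<1+r\}$ respectively. Put $V_*=V_+-\lambda V_-$ with $\lambda>0$ small. Then
\[
\wh{V_*^2}=\wh{V_+^2}-2\lambda\wh{V_+V_-}+\lambda^2\wh{V_-^2}
\]
is nonnegative on $B(0,1-2r)$, positive at $0$ and negative on the unit sphere. Define
\[
\wh g_0=\wh{V_*^2}-\mathbf 1_{B(0,1)}\max\big(\wh{V_*^2},0\big).
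\]
This function vanishes on $B(0,1-2r)$, and $\wh g_0=-2\lambda\wh{V_+V_-}+O(\lambda^2)$ uniformly. Hence
\begin{align*}
\wh{g_0V_*}&=-\lambda\wh{g_0V_-}=2\lambda^2\wh{V_+V_-^2}+O(\lambda^3)>0&&\text{on }\supp\wh V_+,\\
\wh{g_0V_*}&=-2\lambda\wh{V_+^2V_-}+O(\lambda^2)<0&&\text{on }\supp\wh V_-.
\end{align*}
Fix such a $\lambda$. There is $\ve_0>0$ such that these two signs persist when $\wh g_0$ is changed by at most $2\ve_0$ in $L^\infty$.

Now make the following choices.
\begin{itemize}
\item A function $0\le\wh\mu_*\in C_c^\infty(B(0,1))$ with $\wh\mu_*>\wh{V_*^2}$ on $\overline B(0,1)$ and $\wh\mu_*\le\max(\wh{V_*^2},0)+\ve_0$.
\item A cutoff $\chi_1$, equal to $1$ near $0$, supported in a small ball on which $\wh{V_*^2}>0$.
\item A function $0\le\wh U\in C_c^\infty$, positive exactly on $B(0,1)$, and so small that
\[
\max\wh{U^2}<\min_{|\Xi|\le1}\big(\wh\mu_*-\wh{V_*^2}\big).
\]
This minimum is at most $\ve_0$.
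\item A positive multiple $Y_*$ of $U$ with $4\wh Y_*\le\wh{U^2}(0)$.
\end{itemize}

\emph{Step 2: scaling.} For small $\ve>0$ set $\alpha=\ve^{N+1}$ and
\begin{gather*}
V=\alpha^{1/2}\ve^{N/2}V_*(\ve X),\qquad\wh\mu=2\alpha\,\wh\mu_*(\Xi/\ve),\qquad\chi_*=\chi_1(\Xi/\ve),\\
Y=\ve^NY_*(\ve X),\qquad Z=U^2-2Y,\qquad t=\beta^2Y(0),
\end{gather*}
where $\beta^2=4\alpha(2-\alpha)\in[4\alpha,8\alpha]$. Then $\wh Z\ge0$, and
\[
\wh M(\Xi)=2\alpha\big(\wh{U^2}(\Xi)+\wh{V_*^2}(\Xi/\ve)\big).
\]
So (e) holds, and $\wh\mu>\wh M$ on $\supp\wh\mu$. The function $\wh g(\ve\,\cdot)/(2\alpha)$ is within $2\ve_0$ of $\wh g_0$. Since $Q_0=4gV$, Step 1 gives (b).

Next, $\wh g/(2\alpha)-\wh{U^2}$ is uniformly bounded and supported in $B(0,3\ve)$, so its $L^1$ norm is $O(\ve^N)$. Since $\wh Y$ is even, bounded and supported in $\overline B(0,\ve)$, Taylor's formula gives
\[
\big((Y(0)-Y)U\big)^\wedge(\Xi)=\frac1{(2\pi)^N}\int\wh Y(\Xi')\big(\wh U(\Xi)-\wh U(\Xi-\Xi')\big)\,d\Xi'=O(\ve^{N+2}).
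\]
As $Q_\pm=2\alpha gU+\beta^2(Y(0)-Y)U$, we obtain, uniformly in $\Xi$,
\[
\wh Q_\pm=4\alpha^2\big(\wh{U^3}+O(\ve)\big).
\]
This proves (a). The Fourier transforms of $Q_\pm U$, $gV^2$ and $g^2$ are all $O(\alpha^2)$. Therefore
\[
\wh B(\Xi)=2\beta^2\ve^N\big(\wh{Y_*^2}(\Xi/\ve)+O(\ve)\big),
\]
which is positive for $|\Xi|\le\ve$. This proves (d). We now fix $\ve$, and with it $\alpha$ and $t$.

\emph{Step 3: condition {\rm(c)}.} Replace $\wh Z$ by $\varsigma\wh Z$, where $\varsigma\in C_c^\infty(B(0,2))$ and $0\le\varsigma<1$. The new function $Y$ satisfies $2\wh Y\ge(1-\varsigma)\wh{U^2}>0$ on $\supp\varsigma$, which gives (c). Since $\wh Z$ vanishes for $|\Xi|\geq2$, we can choose $\varsigma$ so that the change in $\wh Y$ is uniformly as small as we wish. The other conditions are then preserved.

\emph{Step 4: restoring $\Psi$.} Replace each function $F$ among $U,V,Z,\mu$ by $F(X_1,\kappa X_\perp)$, and replace $\chi_*$ by $\chi_*(\Xi_1,\Xi_\perp/\kappa)$. In the rescaled variables, the only change in \eqref{env} and in (a)--(e) is that
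\[
\wh\Psi=\frac{\Xi_1\,(\Xi_1,\kappa\Xi_\perp)}{\Xi_1^2+\kappa^2|\Xi_\perp|^2}\,\wh g .
\]
As $\kappa\to0$, this tends to $\wh g\,e_1$ in $L^1\cap L^2$, by dominated convergence. So $\wh Q_\pm$, $\wh Q_0$ and $\wh B$ converge uniformly to the functions considered above. The conditions on them are strict inequalities on compact sets, and therefore hold for small $\kappa$.
\end{proof}

\section{Proof of the main results}\label{S7}
Note that $v\in\E(\R^N)$ is constant as soon as one derivative $\ptl_jv$ vanishes identically.

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{id}, $(\Sigma+\sigma_1)I-\sigma_1S_1+\ell\sum_{j\ge2}\sigma_jS_j=0$. Written out, this is
\[
\frac12\sum_{j=1}^N\kappa_j\|\ptl_jv\|^2+\frac1{4(2\pi)^N}\int\big(\kappa_0\wh W+\mathcal D\wh W\big)|\wh\eta|^2=0 .
\]
Every term is nonnegative, so $\ptl_jv=0$ for any $j$ with $\kappa_j>0$.
\end{proof}

Only \eqref{id} was used. Hence the same improvement applies to \cite[Theorem 1.8]{dL}, which allows a discontinuity of $\wh W$ at $0$, with $\ell$ replaced by the number $\ell_c$ defined there.

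\begin{proof}[Proof of Corollary~\ref{C1}]
Take $\sigma_2=\dots=\sigma_N=1$. Choose $\sigma_1=0$ in case (i) and $\sigma_1=N-1$ in case (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\mathsf m=1/(N+1)$, $\K_1=\|\ptl_1v\|^2$, $\K_\perp=\|\nabla_\perp v\|^2$ and $\K=\K_1+\K_\perp$. Each $\psi_j=-x_j\ptl_jW$ is a nonnegative measure, even in each variable, with $\wh\psi_j=\wh W+\xi_j\ptl_j\wh W$. Integration by parts with a cutoff gives
\[
\int d\psi_j=\frac{c_s^2}2,\qquad\int x_i^2\,d\psi_j\le(1+2\delta_{ij})\,\mathsf m .
\]
For $\psi=W$ or $\psi=\psi_j$, put $\U(\psi)=\iint\eta(x)\eta(x+h)\,dx\,d\psi(h)$. Then
\[
I=\tfrac12(\K+\U(W)),\qquad S_j=\|\ptl_jv\|^2+\tfrac14\U(\psi_j).
\]
The identity $(1-r^2)(1-s^2)=(1-rs)^2-(r-s)^2$ shows that
\begin{equation}\label{Ubound}
\U(\psi)\ge-\int\|\rho(\cdot+h)-\rho\|^2d\psi(h)\ge-\sum_{i=1}^N\int\|\rho(\cdot+h_ie_i)-\rho\|^2d\psi(h).
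\end{equation}
The second inequality follows from Plancherel's theorem, the symmetry of $\psi$, and the bound $1-\prod_i\cos(h_i\xi_i)\le\sum_i(1-\cos(h_i\xi_i))$.

Suppose first that $\ell\le2N$. Bounding each norm in \eqref{Ubound} by $|h_i|\,\|\ptl_iv\|$, we get
\[
I\ge\tfrac12(1-\mathsf m)\K,\qquad\U(\psi_j)\ge-\mathsf m\big(\K+2\|\ptl_jv\|^2\big).
\]
By \eqref{id},
\[
0=\sum_{j\ge2}S_j+\frac{N-1}\ell I\ge\Big(1-\frac{\mathsf m}2\Big)\K_\perp+(N-1)\Big(\frac{1-\mathsf m}{2\ell}-\frac{\mathsf m}4\Big)\K .
\]
The last coefficient is nonnegative, so $\K_\perp=0$.

Suppose now that $\ell>2N$. We use Proposition~\ref{transl} for the term $i=1$ in \eqref{Ubound}, and the previous bound for the other terms. Since $c_s^2/c^2=1/(1+\ell)$, this gives
\[
S_1\ge\frac\ell{1+\ell}\K_1-\frac{10\,\mathsf m}4\K_\perp,\qquad
\sum_{j\ge2}S_j\ge-\frac{N-1}{1+\ell}\K_1+\Big(1-\frac{(4N-2)\mathsf m}4\Big)\K_\perp .
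\]
By \eqref{id}, $\sum_{j\ge2}S_j+(N-1)S_1/\ell=0$. In this combination the terms in $\K_1$ cancel. As $10(N-1)/\ell<5$, we are left with
\[
0\ge\Big(1-\frac{4N+3}{4N+4}\Big)\K_\perp ,
\]
and again $\K_\perp=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $v$ has no zeros. Then $v=\rho e^{i\theta}$ on $\R^N$ with $\nabla\theta\in L^2$, and $P=-\int\eta\,\ptl_1\theta$. By \eqref{cont}, the $L^2$ field $\rho^2\nabla\theta-\frac c2\eta e_1$ is divergence free, so it is orthogonal to $\nabla\theta$. Hence $T:=\int\rho^2|\nabla\theta|^2=-\frac c2P$. Since $\wh W\ge0$ and $\ell\le1$, Lemma~\ref{ident} gives
\[
\tfrac12\big(\|\nabla\rho\|^2+T\big)\le I=\frac\ell{1+\ell}\,T\le\tfrac12T .
\]
Thus $\rho=1$. Then $P=0$ and $T=0$, so $v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The change $(v,W,c)\mapsto(v(\lambda\,\cdot),\lambda^{N+2}W(\lambda\,\cdot),\lambda c)$ preserves \eqref{TW} and the Mach number. So we may take $c=2$. By Proposition~\ref{fixed}, it suffices to verify \eqref{sign} and to compute $\wh W(0)$. The solution is then nontrivial, because $\wh m\ne0$.

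\emph{Case $N\ge2$.} Take $f$ as in \eqref{deff}, with the data of Proposition~\ref{design}, and let $A$ be small. Consider first the parts of $\supp\wh f$ near $\pm\zeta^\iota$ and $\pm\beta e_2$. By Proposition~\ref{expan} and (a)--(c), on these parts $\wh q\ne0$ and $\wh q\,\wh f\ge0$. There $\wh m=\wh f+\wh q/\Lambda$, so $\wh q\,\wh m>0$.

It remains to treat $\xi=\delta\Xi$ with $\Xi\in\supp\wh\mu$; by (e), this includes $\supp\chi$. By \eqref{mad2} and \eqref{sys},
\[
\wh q=\wh b+2(1-\chi)\frac{\xi_1^2}{|\xi|^2}(\wh z-\wh a).
\]
Proposition~\ref{expan} and (d) give $\wh b>0$ and
\[
\delta^N(\wh z-\wh a)=A^2(\wh\mu-\wh M)+O(A^4)>0 .
\]
Hence $\wh q>0$ and $\wh z=\wh f+\wh q/\Lambda>0$. By (e), $\wh a>0$ on $\supp\chi$. So $\wh m=\chi\wh a+(1-\chi)\wh z>0$, and \eqref{sign} holds. Finally,
\[
\wh W(0)=\frac{\wh b(0)}{\wh a(0)}=A^2\,\frac{\wh B(0)}{\wh M(0)}+O(A^3).
\]
This is positive, continuous in $A$, and tends to $0$. Therefore $c/c_s$ takes all sufficiently large values.

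\emph{Case $N=1$.} We need a real even function $F$ with $\wh F\in C_c^\infty$ such that
\begin{itemize}
\item $\wh F>0$ for $0<|\Xi|<3$, $\wh F<0$ for $4<|\Xi|<10$, and $\wh F=0$ elsewhere;
\item $\wh{F^2}(3)<0$, $\wh{F^2}(4)>0$ and $\wh{F^2}(10)>0$.
\end{itemize}
To find one, take a nonzero even $\wh F_0\ge0$, smooth and supported in $[-\frac14,\frac14]$. The function $F_0(X)(\cos2X-\cos5X)$ has the second property, because
\[
(\cos2X-\cos5X)^2=1-\cos3X+\tfrac12\cos4X-\cos7X+\tfrac12\cos10X .
\]
Adding to it a small multiple of any function with the first property gives $F$.

Let $\wh\mu\ge0$ be smooth, even and supported in $[-1,1]$, with $2\wh\mu(0)>3\wh{F^2}(0)$. Take $f=AF(\delta x)+A^2\mu(\delta x)$. Since $\chi=0$, \eqref{sys} gives $m=z$ and $\Phi=-m/(1+m)$. Thus
\[
q=\tfrac12\big(\log(1+m)\big)''+\tfrac14\big((\log(1+m))'\big)^2+1-(1+m)^{-2}.
\]
By \eqref{zeq}, $m=f+O(A^2)$ in $\X_{2,2}$, so $m'=O(A^2)$ in $\X_{0,2}$. For bounded $\Xi$ we also have $\delta(\wh m-\wh f)(\delta\Xi)=O(A^6)$, by \eqref{sys}. It follows that
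\[
\delta\,\wh q(\delta\Xi)=2A\wh F+A^2\big(2\wh\mu-3\wh{F^2}\big)+O(A^3).
\]
On $\supp\wh F$, the function $\wh F$ vanishes only for $|\Xi|\in\{0,3,4,10\}$. The coefficient of $A^2$ is positive at the first two values and negative at the last two. So for small $A$, $\wh q(\delta\Xi)$ is positive for $|\Xi|\le3$ and negative for $4\le|\Xi|\le10$. Since $\wh m=\wh f+\wh q/\Lambda$, \eqref{sign} holds. Moreover
\[
\wh W(0)=2-\frac{3\wh{F^2}(0)}{\wh\mu(0)}+O(A).
\]
As $\mu$ is multiplied by a scalar, the leading term takes every value in $(0,2)$. All the estimates are locally uniform in this scalar. By the intermediate value theorem, $\wh W(0)$ can be given any value in $(0,2)$, and so $c/c_s$ can be any number above one.
\end{proof}

\end{document}
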